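\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Hyperbolic Dehn fillings in the quadratic case]{Hyperbolic Dehn fillings in the quadratic case:\\ a short argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a two-cusped hyperbolic $3$-manifold whose cusp shapes lie in one quadratic field. Under a mild hypothesis, Jeon has stated that at most $18$, $8$, $3$ or $2$ substitutions of slopes, according to the field, account for all coincidences of pseudo complex volume among its long Dehn fillings. We replace the classification of automorphisms behind this statement by a trace computation.

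We obtain Jeon's bounds except in two explicit degenerate cases. In one of them we get $3$ in place of $2$, and the other we leave open. The original argument has gaps in these same two cases, and we locate them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result I}
In \cite{J1}, B.~Jeon showed that one invariant determines a long Dehn filling of a two-cusped manifold up to finitely many substitutions of its slopes. Let $\cM$ be an orientable two-cusped hyperbolic $3$-manifold of finite volume, and let $\lambda_1,\lambda_2$ be the complex lengths of the core geodesics of $\cM_{p_1/q_1,p_2/q_2}$. The invariant is the \emph{pseudo complex volume}
\[
\mathrm{vol}_{\C}\,\cM-\tfrac{\pi}{2}(\lambda_1+\lambda_2)\pmod{i\pi^2\mathbb{Z}}.
\]
We call a filling \emph{long} if both $|p_j|+|q_j|$ exceed a suitable constant depending only on $\cM$. Two long fillings are \emph{matched} if their pseudo complex volumes agree. Primes always refer to the second filling of a matched pair.

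\begin{theorem}[\cite{J1}]\label{finite}
There is a finite set $\cS\subset\mathrm{GL}_2(\Q)\times\mathrm{GL}_2(\Q)$ such that every matched pair satisfies
\[
(p_1'/q_1',p_2'/q_2')=(\sigma(p_1/q_1),\rho(p_2/q_2))\quad\text{or}\quad(\sigma(p_2/q_2),\rho(p_1/q_1))
\]
for some $(\sigma,\rho)\in\cS$.
\end{theorem}

Write the Neumann--Zagier potential function of $\cM$ as
\[
\Phi=\tau_1u_1^2+\tau_2u_2^2+\sum_{k+l\ge4}c_{k,l}u_1^ku_2^l .
\]
\emph{Throughout, the cusp shapes $\tau_1,\tau_2$ lie in one imaginary quadratic field $K$.} The cusps are \emph{strongly geometrically isolated} (SGI) if $\Phi$ has no mixed terms \cite{NR}. The main theorem of the sequel \cite[Theorem 1.3]{J2} assumes that
\begin{itemize}
\item[(H)] $\Phi$ has a nonzero term of degree $4$, or the cusps are SGI,
\end{itemize}
and asserts that $\cS$ can be chosen with
\begin{equation}\label{bounds}
|\cS|\le18,\ 3,\ 8\ \text{ for }K=\Q(\sqrt{-3}),\ \Q(\sqrt{-2}),\ \Q(i),\qquad|\cS|\le2\ \text{ otherwise.}
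\end{equation}

When $c_{2,2}\ne0$, put $J=4c_{4,0}c_{0,4}/c_{2,2}^2$. We write $J<0$ to mean that $J$ is real and negative. Two degenerate cases have to be singled out:
\begin{itemize}
\item[(D1)] $c_{2,2}\ne0$ and $c_{4,0}=c_{0,4}=c_{6,0}=c_{0,6}=0$;
\item[(D2)] $K$ is none of the three fields in \eqref{bounds}, $c_{2,2}\ne0$, and either $J=1$ or $J<0$.
\end{itemize}
Let $N_K$ be $18$ for $\Q(\sqrt{-3})$, $8$ for $\Q(i)$, and $2$ for every other field.

\begin{theorem}\label{main}
Assume \textup{(H)}.
\begin{enumerate}
\item If neither \textup{(D1)} nor \textup{(D2)} holds, then $\cS$ can be chosen to satisfy \eqref{bounds}.
\item If \textup{(D2)} holds, then $\cS$ can be chosen with $|\cS|\le3$.
\item Unless \textup{(D1)} holds, at most $N_K$ long fillings share a pseudo complex volume.
\end{enumerate}
\end{theorem}

This falls short of the full statement of \cite[Theorem 1.3]{J2}: we do not prove \eqref{bounds} under (D1) or (D2). As explained in Section \ref{degenerate}, the argument of \cite{J2} does not prove it there either. If the bounds are read as counting the fillings with a given pseudo complex volume, as is done in \cite[Section 10.2]{J2}, then only (D1) is missing.

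\subsection{Main result II}
Call a filling \emph{independent} if $\lambda_1,\lambda_2,2\pi i$ are linearly independent over $\Q$, and \emph{dependent} otherwise. We apply the same words to a matched pair according to its first filling. For independent fillings, no condition on $\Phi$ is needed.

\begin{theorem}\label{second}
An independent long filling is matched with at most $N_K$ fillings, itself included.
\end{theorem}

This is the second main result \cite[Theorem 1.6]{J2} in full, with the bound for $\Q(\sqrt{-2})$ lowered from $3$ to $2$.

\subsection{Remarks on the approach}
Our starting point is that of \cite{J2}, namely the Neumann--Zagier theory and the dichotomy of \cite{J1} recalled in Theorem \ref{dichotomy}. We use no result proved in \cite{J2}.

Sections 4--10 of \cite{J2} list the automorphisms of the holonomy variety, one minimal polynomial at a time, and then the groups that they generate. We need neither list. Let $\iota$ be the sign change at one cusp. If an automorphism $g$ carries one filling to another, then $\iota g^{-1}\iota g$ is a \emph{rational} $2\times2$ matrix of finite order. The classical crystallographic restriction leaves five values for its trace, and only the value $0$ gives anything new.

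Several ingredients have predecessors. Our $g$ is the ``primary matrix'' of \cite[Section 5]{J2}, where it is also combined with $\iota$. Lemma \ref{noline} extends \cite[Lemma 2.3]{J3} from the coordinate axes to all lines. The idea of comparing quartic terms along two curves comes from \cite[Section 3]{J2}. The numbers $\omega_j$ of Section \ref{dep} are used for one cusp in \cite{JO}.

\subsection{Outline of the paper}
Section \ref{prel} sets up coordinates. Section \ref{dep} treats dependent pairs. Section \ref{indep} treats independent pairs and proves Theorem \ref{second}. Section \ref{final} combines the two to prove Theorem \ref{main}. Section \ref{degenerate}, on which no proof depends, discusses (D1) and (D2).

\section{Preliminaries}\label{prel}

\subsection{Holonomy variety and filling points}
Let $u_j,v_j$ be the logarithmic holonomies of the meridian and longitude of the $j$-th cusp. We use the following standard facts \cite{NZ,Th}.
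\begin{itemize}
\item The small deformations of the complete structure form a germ $\cX$ at the origin of $\C^4$, given by $v_j=\frac12\partial\Phi/\partial u_j$. The function $\Phi$ is even in each variable, and $h_j:=\im\tau_j>0$.
\item The coordinatewise exponential maps $\cX$ into an irreducible algebraic surface in $(\C^*)^4$, the holonomy variety.
\item A long filling gives a point $x\in\cX$ with $p_ju_j+q_jv_j=2\pi i$, and $x\to0$ as both slopes grow. For integers $r_j,s_j$ with $p_js_j-q_jr_j=1$, we may take $\lambda_j=-(r_ju_j+s_jv_j)$, and $\re\lambda_j>0$.
\end{itemize}

The next result is contained in \cite[Theorem 6.17, Corollaries 6.19 and 8.12]{J1}. We state it in logarithmic coordinates, as it is recalled in \cite[Sections 2.1 and 3.1]{J2}.

\begin{theorem}[\cite{J1}]\label{dichotomy}
Let $x,x'\in\cX$ be the points of a matched pair.
\begin{enumerate}
\item If the pair is independent, then $x'=Lx$ for some $L\in\mathrm{GL}_4(\Q)$ preserving $\cX$.
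\item If the pair is dependent, then there are two-dimensional subspaces $T\ni x$ and $T'\ni x'$ of $\C^4$, defined over $\Q$, each meeting $\cX$ in a curve through the origin. Moreover, some linear isomorphism $T\to T'$ defined over $\Q$ takes $x$ to $x'$ and the germ $T\cap\cX$ to the germ $T'\cap\cX$.
\end{enumerate}
\end{theorem}

\subsection{Change of variables}
Define $z=(z_1,z_2)$ and $w=(w_1,w_2)$ by
\[
u_j=z_j+w_j,\qquad v_j=\tau_jz_j+\bar\tau_jw_j .
\]
Complex conjugation of $\C^4$ becomes $(z,w)\mapsto(\bar w,\bar z)$. The tangent plane of $\cX$ is $w=0$, so $\cX$ is a graph $w=W(z)$. As $\Phi$ is even, $W$ commutes with $-I$ and with $\iota=\diag(1,-1)$. Hence its homogeneous parts $W^{(n)}$ have odd degree $n\ge3$. In particular $|w|<|z|$ at the point of a long filling.

The form $\sum du_j\wedge dv_j=-2i\sum h_j\,dz_j\wedge dw_j$ vanishes on $\cX$. So $\sum h_jW_j\,dz_j$ is closed, and it is invariant under both sign changes. It therefore equals $\frac12\,d\big(f(Z)\big)$ for a power series $f=f_2+f_3+\cdots$, with $f_k$ homogeneous of degree $k$, in the variables
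\[
Z=Z(z)=(h_1z_1^2,h_2z_2^2).
\]
Equivalently,
\begin{equation}\label{grad}
W_j(z)=z_j\,\frac{\partial f}{\partial Z_j}(Z).
\end{equation}
From $w_j=i(v_j-\tau_ju_j)/2h_j$ we read off that $\nabla f_2(Z)=QZ$, where
\[
Q=\begin{pmatrix}a&b\\ b&c\end{pmatrix},\qquad a=\frac{ic_{4,0}}{h_1^2},\quad b=\frac{ic_{2,2}}{2h_1h_2},\quad c=\frac{ic_{0,4}}{h_2^2}.
\]
Thus $J=ac/b^2$. If $c_{4,0}=0$, the same formula shows that $Z_1^3$ has coefficient $ic_{6,0}/2h_1^3$ in $f$, and likewise for the second cusp.

\begin{lemma}\label{noline}
For each nonzero $\xi\in\C^2$ there is an $n$ with $W^{(n)}(\xi)\ne0$.
\end{lemma}
\begin{proof}
Otherwise $\cX$ contains the germ of the line $\ell=\C(\xi,0)$, and the holonomy variety contains the group $\exp\ell$. The Zariski closure of this group is a subtorus. Its Lie algebra is defined over $\Q$, so it contains the plane $\ell\oplus\bar\ell$. By dimension, the subtorus is the whole holonomy variety, and $\cX$ is the germ of $\ell\oplus\bar\ell$. This is impossible, as $\bar\ell$ does not lie in the tangent plane $w=0$.
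\end{proof}

\subsection{Slopes}
Let $U=\{\zeta\in K:|\zeta|=1\}$. We record a filling by $\zeta=(\zeta_1,\zeta_2)\in U^2$, where
\[
A_j=p_j+q_j\tau_j,\qquad\zeta_j=\bar A_j/A_j .
\]
Clearly $\zeta_j$ determines $p_j/q_j$.

A matrix is \emph{monomial} if it is diagonal or anti-diagonal. By Hilbert's Theorem 90, every element of $U$ has the form $e/\bar e$ with $e\in K^*$. The rule $\zeta_j'=(e/\bar e)\zeta_k$ is induced by the $\Q$-linear map $A_k\mapsto\bar eA_k$. So a monomial matrix with nonzero entries in $U$ acts on fillings by one of the substitutions in Theorem \ref{finite}. We will take $\cS$ to be a set of such matrices, with $\zeta'\in\cS\zeta$ for every matched pair.

For monomial $g\in\mathrm{GL}_2(K)$, let $[g]$ be obtained by replacing each nonzero entry $e$ with $e/\bar e$. The map $g\mapsto[g]$ is a homomorphism. Call $g$ \emph{unitary} if it preserves $h_1|z_1|^2+h_2|z_2|^2$. In that case
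\[
Z(gz)=[g]Z(z).
\]

Finally, let $\nu$ be the group of squares of roots of unity in $K$, and let $\cD$ be the group of diagonal matrices with entries in $\nu$. The order of $\nu$ is $3$ for $\Q(\sqrt{-3})$, $2$ for $\Q(i)$, and $1$ otherwise. Hence $N_K=2|\cD|$. Note that for $e\in K^*$ and $n\ge3$,
\begin{equation}\label{root}
e^n=\bar e\quad\Longrightarrow\quad|e|=1,\ e^{n+1}=1\quad\Longrightarrow\quad e/\bar e\in\nu .
\end{equation}

\section{Dependent pairs}\label{dep}

\subsection{Preparations}
To a filling we attach
\[
\xi=(1/A_1,1/A_2),\qquad y_j=h_j/|A_j|^2,\qquad Y=Z(\xi)=(y_1\zeta_1,y_2\zeta_2).
\]

\begin{lemma}\label{curves}
A dependent pair satisfies $y_1+y_2=y_1'+y_2'$, and there are numbers $\varphi_n$, not all zero, with
\begin{equation}\label{same}
W^{(n)}(\xi)=\varphi_n\bar\xi,\qquad W^{(n)}(\xi')=\varphi_n\bar\xi'\qquad\text{for all }n.
\end{equation}
Equivalently, by \eqref{grad},
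\begin{equation}\label{samef}
\nabla f_k(Y)=\varphi_{2k-1}\bar\zeta,\qquad\nabla f_k(Y')=\varphi_{2k-1}\bar\zeta'\qquad\text{for all }k.
\end{equation}
\end{lemma}
\begin{proof}
Take $T,T'$ from Theorem \ref{dichotomy}(2). The plane $T$ contains a vector $(\eta,0)\neq0$ tangent to $T\cap\cX$, so it is spanned by this vector and its conjugate. Write $x=(t_0\eta,t_1\bar\eta)$. Since $|t_1|<|t_0|$, the real linear map $e\mapsto et_0+\bar et_1$ is injective on $\C$. By the filling equations, it sends both $A_1\eta_1$ and $A_2\eta_2$ to $2\pi i$. So we may rescale $\eta$ to get
\[
\eta=\xi,\qquad t_0+t_1=2\pi i .
\]
As $T\cap\cX$ is a curve, $W(t\xi)=\varphi(t)\bar\xi$ for a power series $\varphi=\sum\varphi_nt^n$. It is nonzero by Lemma \ref{noline}. The same applies to $T'$.

The isomorphism $T\to T'$ respects tangent lines and conjugation. So it sends $(\xi,0)$ to $(e\xi',0)$ and $(0,\bar\xi)$ to $(0,\bar e\bar\xi')$ for some $e$. As it sends $x$ to $x'$, we have $et_0+\bar et_1=2\pi i$, whence $e=1$. Therefore $\varphi$, $t_0$ and $t_1$ are the same for both fillings, which proves \eqref{same}.

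Put $\omega_j=(r_j+s_j\tau_j)/A_j$, so that $\im\omega_j=y_j$. Then
\begin{equation}\label{length}
\lambda_j=-(\omega_jt_0+\bar\omega_jt_1),\qquad\re\lambda_j=y_j\im(t_0-t_1).
\end{equation}
Now $\re(\lambda_1+\lambda_2)=\re(\lambda_1'+\lambda_2')>0$ gives $y_1+y_2=y_1'+y_2'$.
\end{proof}

\subsection{The case $c_{2,2}\ne0$}
In this subsection we assume $b\ne0$. Define the group
\[
\cS_1=\{[g]\;:\;g\in\mathrm{GL}_2(K)\text{ is monomial and unitary, and }[g]\text{ preserves }f_2\text{ and }f_3\}.
\]

\begin{lemma}\label{S1}
Unless \textup{(D1)} holds, each diagonal element of $\cS_1$ is $\diag(\alpha,\alpha^{-1})$ with $\alpha\in\nu$. In particular $|\cS_1|\le2|\nu|$.
\end{lemma}
\begin{proof}
Let $\diag(\alpha,\beta)\in\cS_1$. The term $bZ_1Z_2$ gives $\alpha\beta=1$. One of $Z_1^2,Z_2^2,Z_1^3,Z_2^3$ occurs in $f$, so $\alpha$ is a root of unity. By unitarity it is a square in $K$, so it lies in $\nu$.
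\end{proof}

\begin{proposition}\label{types}
Every dependent pair is of one of the following types:
\begin{itemize}
\item[(a)] $\zeta'\in\nu\zeta\cup\cS_1\zeta$;
\item[(b)] $\zeta'=-\zeta$, and $f_2$ is a multiple of $(Z_1/\zeta_1+Z_2/\zeta_2)^2$, so that $J=1$;
\item[(c)] $y'=y$, $\zeta_1'/\zeta_2'\ne\zeta_1/\zeta_2$, and $a\ne0$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\alpha=\zeta_1'/\zeta_1$ and $\beta=\zeta_2'/\zeta_2$. If $Y'$ is proportional to $Y$, then $\xi'=e(\xi_1,\pm\xi_2)$ with $e\in K^*$. By \eqref{same}, $e^n=\bar e$ for some $n\geq3$. So $\alpha=\beta\in\nu$ by \eqref{root}, which is type (a). Assume from now on that $Y$ and $Y'$ are not proportional.

We first show that
\begin{equation}\label{swap}
\alpha\beta=1\ \text{ and }\ y_1'=y_2\quad\Longrightarrow\quad\zeta'\in\cS_1\zeta .
\end{equation}
Here also $y_2'=y_1$, so the anti-diagonal matrix $g$ with $g\xi=\xi'$ is unitary. Since $\alpha\beta=1$, the matrix $\sigma=[g]$ is an involution with $\sigma^T=\bar\sigma$. It exchanges $Y$ with $Y'$, and $\zeta$ with $\zeta'$. By \eqref{samef} and the chain rule, the gradient of $f_k\circ\sigma-f_k$ vanishes at $Y$ and at $Y'$. A binary form of degree at most $3$ with two distinct double roots is zero. Hence $\sigma\in\cS_1$, which proves \eqref{swap}.

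Next, \eqref{samef} gives
\begin{equation}\label{quartic}
QY=\mu\bar\zeta,\qquad QY'=\mu\bar\zeta',\qquad\mu:=\varphi_3 .
\end{equation}
We have $\mu\ne0$, because $Q\ne0$ and $Y,Y'$ span $\C^2$.
\begin{enumerate}
\item Suppose $y'\ne y$. As $Q$ is symmetric, \eqref{quartic} yields
\[
\alpha y_1'+\beta y_2'=\bar\alpha y_1+\bar\beta y_2 .
\]
Since $y_1'-y_1=y_2-y_2'\ne0$, the real and imaginary parts read
\[
\re\alpha=\re\beta,\qquad(y_1+y_1')\im\alpha+(y_2+y_2')\im\beta=0 .
\]
If $\alpha$ is not real, these force $\beta=\bar\alpha$ and $y_1+y_1'=y_2+y_2'$. Then $y_1'=y_2$, and \eqref{swap} applies. If $\alpha$ is real, then $\zeta'=\pm\zeta$. The plus sign is type (a). With the minus sign, adding the two equations \eqref{quartic} shows that $Q$ kills $(\zeta_1,-\zeta_2)$, which is type (b).

\item Suppose $y'=y$. Then $R=\zeta_1/\zeta_2$ and $R'=\zeta_1'/\zeta_2'$ are distinct. By \eqref{quartic},
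\begin{equation}\label{mu}
ay_1\zeta_1^2+by_2\zeta_1\zeta_2=\mu=by_1\zeta_1\zeta_2+cy_2\zeta_2^2,
\end{equation}
and the same holds for $\zeta'$. So $R$ and $R'$ are roots of
\begin{equation}\label{quadratic}
ay_1X^2+b(y_2-y_1)X-cy_2 .
\end{equation}
If $a\ne0$, the pair is of type (c). If $a=0$, the polynomial vanishes identically, so $y_1=y_2$. Then \eqref{mu} gives $\alpha\beta=1$, and \eqref{swap} applies.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{typec}
Suppose that pairs of type \textup{(c)} exist. Then $J<0$, and all such pairs satisfy $\zeta'\in\cE\zeta$ for one set $\cE$ of at most four diagonal matrices. If moreover $K\ne\Q(i)$, then $|\cE|\le2$, the filling $\zeta$ determines $\zeta'$, and $\cS_1$ has no anti-diagonal element.
\end{lemma}
\begin{proof}
Keep the notation of the last proof, and put $\theta=ay_1/by_2$. By \eqref{mu},
\begin{equation}\label{ab}
\alpha\beta=\frac{1+\theta R}{1+\theta R'},\qquad\frac\alpha\beta=\frac{R'}{R}.
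\end{equation}
The distinct numbers $\theta R$ and $\theta R'$ are thus equidistant from $-1$, as well as from $0$. So they are complex conjugates. By \eqref{quadratic}, $RR'=-cy_2/ay_1$, and hence
\[
0<\theta^2RR'=-Jy_1/y_2,\qquad y_1/y_2=|c|/|a| .
\]
The first relation gives $J<0$. The second shows that $\theta$ and the set $\{R,R'\}$ depend only on $\cM$. By \eqref{ab}, each of the two values of $R$ determines $(\alpha,\beta)$ up to a common sign. This defines $\cE$.

Let $K\ne\Q(i)$. Since $|\xi_j'|=|\xi_j|$, both $\alpha$ and $\beta$ are squares in $K$, whereas $-1$ is not. So the sign is determined, and $R'\ne-R$. The latter gives $y_1\ne y_2$ by \eqref{quadratic}, hence $|a|\ne|c|$. An anti-diagonal element of $\cS_1$ would force $|a|=|c|$.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{indep}

\subsection{Automorphisms of $\cX$}
If $L\in\mathrm{GL}_4(\Q)$ preserves $\cX$, then it preserves the plane $w=0$ and commutes with conjugation. So $L(z,w)=(gz,\bar gw)$ for an element $g$ of the group
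\[
\cG=\{g\in\mathrm{GL}_2(K)\;:\;W(gz)=\bar gW(z)\}.
\]
This group contains $-I$ and $\iota$.

\begin{lemma}\label{torsion}
Every $g\in\cG$ has finite order.
\end{lemma}
\begin{proof}
Let $g\eta=e\eta$ with $\eta\neq0$, and use Lemma \ref{noline} to choose $n\ge3$ with $W^{(n)}(\eta)\ne0$. Then $\bar gW^{(n)}(\eta)=e^nW^{(n)}(\eta)$, so $\bar e^{\,n}$ is again an eigenvalue of $g$. Repeating this, we find that $e^m$ is an eigenvalue for infinitely many $m$. Hence $e$ is a root of unity.

Some power of $g$ therefore equals $I+B$ with $B^2=0$. For all integers $k$,
\[
W^{(n)}(z+kBz)=(I+k\bar B)W^{(n)}(z).
\]
The coefficient of $k^n$ gives $W^{(n)}(Bz)=0$ for all $n$ and $z$. So $B=0$ by Lemma \ref{noline}.
\end{proof}

Let $\cS_0=\{[g]:g\in\cG\text{ is monomial}\}$. By the lemma, the diagonal elements of this group lie in $\cD$. Monomial matrices normalize $\cD$, so $\cD\cS_0$ is a group in which $\cD$ has index at most $2$. Thus
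\begin{equation}\label{S0}
|\cS_0|\le|\cD\cS_0|\le N_K .
\end{equation}

\subsection{The trace computation}

\begin{proposition}\label{trace}
For an independent pair, either $\zeta'\in\cS_0\zeta$, or there is a $g\in\cG$ with the following properties.
\begin{enumerate}
\item No entry of $g$ is zero, and $g^{-1}\iota g$ and $g\iota g^{-1}$ are anti-diagonal. The matrix $[g^{-1}\iota g]$ fixes $\zeta$.
\item With $\varepsilon_j=2g_{jj}^2$, we have $\zeta_j'=\varepsilon_j\zeta_j$. Either $K=\Q(\sqrt{-2})$ and $\varepsilon_1=\varepsilon_2=-1$, or $K=\Q(i)$ and $\varepsilon_1,\varepsilon_2\in\{\pm i\}$.
\end{enumerate}
\end{proposition}

We call the pair \emph{skew} if such a $g$ exists.

\begin{proof}
Take $L$ from Theorem \ref{dichotomy}(1), and let $g\in\cG$ correspond to it. At the point $x$,
\[
(u_j,v_j)=2\pi i\,(s_j,-r_j)+\lambda_j(q_j,-p_j).
\]
Reduce $Lx=x'$ modulo $2\pi i\Q^4$. As $\lambda_1,\lambda_2$ are linearly independent in $\C/2\pi i\Q$, the map $L$ takes the rational span of $(q_1,-p_1,0,0)$ and $(0,0,q_2,-p_2)$ to its primed counterpart. The $z_j$-coordinate of $(q_j,-p_j)$ is $i\bar A_j/2h_j$, and $h_1/h_2\in\Q$. Hence
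\begin{equation}\label{planes}
gP=P',\qquad\text{where }P=\Q\bar A_1\times\Q\bar A_2\subset K^2 .
\end{equation}
Any matrix $g$ satisfying \eqref{planes} has
\begin{equation}\label{entries}
\zeta_j'=(g_{jk}/\bar g_{jk})\,\zeta_k\qquad\text{whenever }g_{jk}\ne0 .
\end{equation}
In particular $\zeta'=[g]\zeta$ if $g$ is monomial.

Since $\iota$ preserves $P$ and $P'$, the involution $\kappa=g^{-1}\iota g$ preserves $P$. So $\iota\kappa$ is a rational matrix in a basis of $P$. It has determinant $1$ and finite order, so its trace is $0$, $\pm1$ or $\pm2$.

\emph{Trace $\pm2$.} Then $\kappa=\pm\iota$, so $g$ is monomial and $\zeta'\in\cS_0\zeta$.

\emph{Trace $\pm1$.} Put $\kappa_1=\mp\kappa$ and $\gamma=\iota\kappa_1\in\cG$. Then $\gamma$ has trace $-1$ and hence order $3$, so
\[
\gamma^{-1}\kappa_1\gamma=(\kappa_1\iota)^3\iota=\iota .
\]
Thus $g\gamma$ conjugates $\iota$ to $\mp\iota$, and is monomial. It satisfies \eqref{planes} because $\gamma P=P$. Again $\zeta'\in\cS_0\zeta$.

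\emph{Trace $0$.} Then $\tr\kappa=\tr\iota\kappa=0$, so $\kappa$ is anti-diagonal. The same reasoning applies to $g\iota g^{-1}$. From $\kappa P=P$ we get $[\kappa]\zeta=\zeta$. The identity $\tr\iota\kappa=2(g_{11}g_{22}+g_{12}g_{21})/\det g$ gives
\[
\det g=2g_{11}g_{22}=-2g_{12}g_{21},
\]
which completes (1).

By Lemma \ref{torsion}, $\det g$ is a root of unity, and $\tr g$ and $\tr\iota g$ are algebraic integers. Hence so are
\[
2g_{jj}=\tr g\pm\tr\iota g\qquad\text{and}\qquad\varepsilon_j=2g_{jj}\tr g-\det g .
\]
As $\varepsilon_1\varepsilon_2=(\det g)^2$, each $\varepsilon_j$ is a unit of $K$, that is, a root of unity. So $|g_{jj}|^2=\frac12$, and \eqref{entries} reads $\zeta_j'=\varepsilon_j\zeta_j$. Finally, $2\varepsilon_j$ is a square in $K$. If $\varepsilon_j\ne\pm i$, then $\varepsilon_j$ is a square in $K$ up to sign, and therefore so is $2$. This forces $K=\Q(\sqrt{-2})$ and $\varepsilon_j=-1$.
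\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
If $\zeta$ has no skew partner, then all its partners lie in $\cS_0\zeta$, and \eqref{S0} applies. Otherwise an anti-diagonal element of $\cS_0$ fixes $\zeta$, so $|\cS_0\zeta|\le N_K/2$. There is at most one skew partner for $\Q(\sqrt{-2})$, and there are at most four for $\Q(i)$. In both cases this adds at most $N_K/2$ fillings.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

The following lemma connects the two preceding sections.

\begin{lemma}\label{link}
Suppose $b\ne0$. Then $\cS_0\subset\cS_1$. If a skew pair exists, then $J=1$ when $K=\Q(\sqrt{-2})$, and $J=1/9$ when $K=\Q(i)$.
\end{lemma}
\begin{proof}
Every monomial $g\in\cG$ is unitary. For diagonal $g$ this follows from Lemma \ref{torsion}. For anti-diagonal $g$, the coefficient of $z_1^2z_2$ in $W_1(gz)=\bar g_{12}W_2(z)$ gives $bh_2g_{12}g_{21}^2=bh_1\bar g_{12}$. So $h_2|g_{21}|^2=h_1$, which suffices since $|\det g|=1$. A unitary element of $\cG$ preserves $\sum h_jW_j\,dz_j$, and hence $f(Z)$. Thus $\cS_0\subset\cS_1$.

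Now let $g$ belong to a skew pair, and let $\eta$ be its first column. The anti-diagonal unitary matrix $g\iota g^{-1}$ fixes $\eta$, so $h_2|\eta_2|^2=h_1|\eta_1|^2=h_1/2$. Hence $Z(\eta)=\frac{h_1}{2}(\varepsilon,\delta)$, where $\varepsilon=\varepsilon_1=\eta_1/\bar\eta_1$ and $\delta=\eta_2/\bar\eta_2$. We have $W^{(3)}(\eta)=\bar gW^{(3)}(1,0)=ah_1\bar\eta$, which by \eqref{grad} means
\[
a\varepsilon^2+b\varepsilon\delta=2a=b\varepsilon\delta+c\delta^2 .
\]
So $b\varepsilon\delta=(2-\varepsilon^2)a$ and $c\delta^2=\varepsilon^2a$. As $\varepsilon^4=1$, we get $J=(2-\varepsilon^2)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that assertion (3) follows whenever $|\cS|\le N_K$.

First suppose $c_{2,2}=0$, which includes the SGI case. By (H), some nonzero $W^{(n)}$ has the form $(d_1z_1^n,d_2z_2^n)$. Indeed, take $n=3$ if $\Phi$ has a quartic term, and any nonzero homogeneous part if the cusps are SGI. There is no skew pair, since $W^{(n)}(gz)$ would contain mixed monomials while $\bar gW^{(n)}(z)$ does not. For a dependent pair, \eqref{same} reads $d_j\xi_j^n=\varphi_n\bar\xi_j$, and likewise for $\xi'$. So $\varphi_n,d_1,d_2$ are all nonzero, and each ratio $e=\xi_j'/\xi_j$ satisfies $e^n=\bar e$. By \eqref{root}, $\zeta'\in\cD\zeta$. We take $\cS=\cD\cS_0$, and $|\cS|\le N_K$ by \eqref{S0}.

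Now suppose that $c_{2,2}\ne0$ and that (D1) fails. By Propositions \ref{types} and \ref{trace} and Lemma \ref{link}, a matched pair with $\zeta'\notin\nu\zeta\cup\cS_1\zeta$ is skew, of type (b), or of type (c). We count using Lemmas \ref{S1}, \ref{typec} and \ref{link}, with $\cE=\emptyset$ if type (c) does not occur.
\begin{enumerate}
\item Let $K=\Q(\sqrt{-3})$. No pair is skew. We take $\cS=\cS_1\cup\nu I\cup\{-I\}\cup\cE$, which has at most $6+2+1+2<18$ elements.

\item Let $K=\Q(i)$. The group $\pm\cS_1$ has at most $4$ elements and contains $\nu I$. If $J<0$, no pair is skew, and we add $\cE$. Otherwise no pair is of type (c), and we add the four matrices $\diag(\pm i,\pm i)$. In either case $|\cS|\le8$.

\item Let $K$ be any other field, so that $\nu=\{1\}$ and $|\cS_1|\le2$.

If type (c) occurs, then $J<0$ and $\cS_1=\{I\}$, and no pair is skew or of type (b). So $\cS=\{I\}\cup\cE$ has at most $3$ elements, and each filling has at most one partner besides itself.

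If type (c) does not occur, we take $\cS=\cS_1$ when $J\ne1$, and $\cS=\cS_1\cup\{-I\}$ when $J=1$.

Thus $|\cS|\le3$ always, and $|\cS|\le2$ unless $J<0$ or $J=1$. It remains to check assertion (3) when $J=1$. By Theorem \ref{second} and $|\cS_1|\le2$, we need only consider a dependent filling $\zeta$ with a partner of type (b). Then every element of $\cS_1$ preserves $Z_1/\zeta_1+Z_2/\zeta_2$ up to sign, and so sends $\zeta$ to $\pm\zeta$. Hence the only partners of $\zeta$ are $\pm\zeta$.\qedhere
\end{enumerate}
\end{proof}

\section{The degenerate cases}\label{degenerate}

Under (D1) or (D2) no pair is skew, by Proposition \ref{trace} and Lemma \ref{link}. So $\cS_0$ accounts for all independent pairs within the bounds \eqref{bounds}, and only dependent pairs are in question.

\subsection{Comparison with the original argument}
In \cite[Section 3]{J2}, a dependent pair is described by two matrices $A,B$. Their eigenvalues $\mathsf z,\mathsf w\in K$ satisfy $1+|\mathsf z|^2=2|\mathsf w|^2$ and
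\[
2(\mathsf z^3-\bar{\mathsf z})c_{4,0}+(\mathsf z-\bar{\mathsf z}\mathsf z^2)c_{2,2}
=2(\mathsf w^3-\bar{\mathsf w})c_{4,0}+(\mathsf w^3-\bar{\mathsf w}\mathsf z^2)c_{2,2}=0 .
\]
Three possibilities are lost there.
\begin{enumerate}
\item If $c_{4,0}=0$, then $\mathsf z=\mathsf w^2$ is a solution for every $\mathsf w\in U$. These solutions are discarded by means of \cite[Claim 3.5]{J2}, which states that $A=(\tr B)B-2I$. The correct identity is $A=B^2=(\tr B)B-I$, and it leads to no contradiction. This affects (D1).
\item Solutions with $\mathsf z$ real and $\mathsf w$ imaginary are assigned to $\Q(i)$. However, $(\mathsf z,\mathsf w)=(3,\sqrt{-5})$ is a solution when $c_{2,2}=2c_{4,0}$. This is type (b), with $J=1$.
\item In \cite[Lemma 3.2]{J2}, a change of basis turns $T'$ into the diagonal, while the relations $v_j=\frac12\partial\Phi/\partial u_j$ are kept. When $c_{2,2}\neq0$, this presupposes $y_1'=y_2'$. For $K\ne\Q(i)$ it misses type (c), with $J<0$.
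\end{enumerate}
We know of no manifold that violates \eqref{bounds}.

\subsection{A local example}
The next example shows that, under (D1), the pairs allowed by Theorem \ref{dichotomy}(2) cannot be bounded using only the symmetries of $\Phi$ and Lemma \ref{noline}.

\begin{example}
Let $\tau_1=\tau_2=i$, and let $m$ be a product of $k\ge4$ distinct primes congruent to $1$ modulo $4$. Let $\Gamma$ consist of the Gaussian integers of norm $m$, one from each class of associates, so that $|\Gamma|=2^k$. Define a germ $\cX$ by \eqref{grad} with
\[
f=Z_1Z_2+\prod_{\gamma\in\Gamma}(\gamma^2Z_1-\bar\gamma^2Z_2)^2 .
\]
It has an even potential function satisfying (D1). The conclusion of Lemma \ref{noline} holds, by the first term off the axes and by the second term on them.

Let $l$ be a large multiple of $m$, and put $\delta=l+i$ and $n=|\delta|^2$. For $\gamma\in\Gamma$, take the primitive elements $A_1=\delta\gamma$ and $A_2=\delta\bar\gamma$. The product in $f$ vanishes to second order along $\C\xi$, so
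\[
W(t\xi)=\frac{nt^3}{m\delta^4}\,\bar\xi .
\]
Hence $\varphi$, $t_0$ and $t_1$ do not depend on $\gamma$, and any two of these fillings are related as in Theorem \ref{dichotomy}(2).

Further, $\omega_j=(b_j+i)/mn$, where $b_j\in\mathbb{Z}$ and $\bar A_j$ divides $b_j+i$. It follows that $b_1\equiv b_2\equiv-l$ modulo $n$, and $b_1+b_2\equiv0$ modulo $m$. So $\omega_1+\omega_2$ is independent of $\gamma$ modulo $\mathbb{Z}$. By \eqref{length}, these $2^k$ fillings have the same $\lambda_1+\lambda_2$ modulo $2\pi i$.
\end{example}

We do not claim that this germ comes from a manifold. It indicates that a proof of \eqref{bounds} under (D1) will need further global information about the holonomy variety.

\end{document}
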